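# A Borel conditional G-expectation on all of $\mathbb L^1$, with optional stopping at every optional time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Peng extended the conditional $G$-expectation from $L^1_G$ to a cone of Borel random variables and proved optional stopping for a restricted class of martingales and times. The extension of Nutz and van Handel accepts every Borel variable, but its values need not be Borel. We construct an extension of Peng's operator that maps the whole space $\mathbb L^1$ of integrable Borel variables into itself. It satisfies optional stopping for all terminal values, all optional times and all $G$. The construction replaces the supremum over controls by an essential supremum in the sense of Baire category. We also extend every $G$-dominated nonlinear expectation, convex or not, and prove two impossibility results that delimit these theorems.

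## 1. Setting and known results

Let $\Omega=C_0([0,\infty);\mathbb R^d)$, with canonical process $B$, raw filtration $(\mathcal F_t)$ and Borel $\sigma$-field $\mathcal F_\infty$. Let
$$G(A)=\tfrac12\max_{a\in\Sigma}\operatorname{tr}(aA),$$
where $\Sigma$ is a nonempty compact convex set of positive semidefinite matrices. No nondegeneracy is assumed.

Let $L_{ip}$ be the space of bounded Lipschitz cylinder functions, and $L_{ip}(\Omega_t)$ the subspace depending on times up to $t$. Let $\hat{\mathbb E}_t$ be Peng's conditional $G$-expectation. The set
$$\mathcal P=\{P:\ E_P[Y]\le\hat{\mathbb E}[Y]\text{ for all }Y\in L_{ip}\}$$
is weakly compact. "Quasi-surely" (q.s.) means $P$-a.s. for every $P\in\mathcal P$. The space $\mathbb L^p$ consists of the Borel functions with $\|X\|_p^p=\sup_{P\in\mathcal P}E_P|X|^p<\infty$, modulo q.s. equality. The space $L^p_G$ is the closure of $L_{ip}$ in $\mathbb L^p$.

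A map $\tau:\Omega\to[0,\infty]$ is a *stopping time* if $\{\tau\le t\}\in\mathcal F_t$ for all $t$. It is an *optional time* if $\{\tau<t\}\in\mathcal F_t$ for all $t$. We write
$$(\omega\otimes_t\omega')_s=\omega_{s\wedge t}+\omega'_{(s-t)^+},\qquad \omega\otimes_\infty\omega'=\omega,\qquad X^{t,\omega}=X(\omega\otimes_t\cdot).$$

### The results of Hu and Peng

Hu and Peng [HP] seek to extend $\hat{\mathbb E}_t$ while staying within the Borel functions. They use three subsets of $\mathbb L^1$:

- $\mathcal H^\downarrow$ (their $L_G^{1^*}$), the q.s. decreasing limits of sequences in $L^1_G$;
- $\mathcal H$ (their $\bar L_G^{1^*_*}$), the norm closure of the q.s. increasing limits of sequences in $\mathcal H^\downarrow$;
- $\mathcal H_0\subset\mathcal H$ (their $\bar L_G^{*1}$), the norm closure of $\mathcal H^\downarrow-\mathcal H^\downarrow$.

By taking the corresponding limits, they extend $\hat{\mathbb E}_t$ to a time-consistent $\mathbb L^1$-contraction on the cone $\mathcal H$. For $X\in\mathcal H$ and $P\in\mathcal P$ they prove [HP, §§2.3, 3.3]
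$$\hat{\mathbb E}_t[X]=\operatorname{ess\,sup}^P\{E_Q[X\mid\mathcal F_t]:Q\in\mathcal P,\ Q=P\text{ on }\mathcal F_t\}.\tag{1}$$

They call $\tau$ a *$*$-stopping time* if each $1_{\{\tau\ge t\}}$ is an $\mathcal F_t$-measurable element of $\mathcal H^\downarrow$. Their optional stopping theorem [HP, §3.4] assumes that $G$ is nondegenerate, that $\xi\in L^p_G(\Omega_T)$ with $p>1$, and that $\sigma\le\tau\le T$ are $*$-stopping times. For $M_t=\hat{\mathbb E}_t[\xi]$, it gives $M_\tau\in\mathcal H_0$ and $\hat{\mathbb E}_\sigma[M_\tau]=M_\sigma$.

### Other results

- Nutz and van Handel [NvH] prove the tower property at all finite stopping times for $\sup_{P\in\mathcal P}E_P[X^{\tau,\omega}]$, on the cone of upper semianalytic functions. They also show that this operator can send a Borel variable to one with no Borel version, even modulo polar sets.
- Bartl [Ba] characterizes operators of that form. He points out that in general they cannot act on a vector space containing all bounded Borel functions.
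- Hu, Ji and Liu [HJL] construct a Borel-valued operator at an optional time $\tau$ satisfying a tail condition. Its domain depends on $\tau$: it is the closure of the sums $\sum\xi_i1_{A_i}$ with $\xi_i\in L^1_G$ and $A_i\in\mathcal F_{\tau+}$.
- Bion-Nadal and Kervarec [BK] obtain dynamic risk measures modulo the null sets of a reference probability. Denk, Kupper and Nendel [DKN] prove static and Kolmogorov-type extension theorems.
- The preprint [F] approaches conditioning in $\mathbb L^p$ through the upper expectation $\sup_PE_P$. The proof of Theorem D(i) below shows that no local monotone Borel-valued operator on all bounded Borel variables can assign this value to every functional of the future increments.

In November 2026, Li, Mi, Song and Yang [LMSY] remarked that on the extended space $L^1_*\subset\mathbb L^1$, "conditional expectation has not yet been properly defined, and hence a martingale theory is not available".

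## 2. New results

Let $W$ be the canonical $d$-dimensional Brownian motion on Wiener space, with law $\mathbb W$, expectation $\mathbf E$ and augmented filtration $(\mathcal G_t)$. Put $\Gamma=\{a^{1/2}:a\in\Sigma\}$. Let $\mathcal A$ be the set of progressively measurable $\Gamma$-valued processes, modulo $dt\otimes\mathbb W$-null sets. It is a Polish space under the metric
$$\delta(\alpha,\beta)^2=\mathbf E\int_0^\infty e^{-t}|\alpha_t-\beta_t|^2\,dt.$$
Put $B^\alpha=\int_0^\cdot\alpha\,dW$, and let $P^\alpha$ be its law. The map $\alpha\mapsto B^\alpha$ is continuous in probability. By the representation of Denis, Hu and Peng [DHP],
$$\hat{\mathbb E}_t[Y](\omega)=\sup_{\alpha\in\mathcal A}\mathbf E[Y(\omega\otimes_tB^\alpha)],\qquad Y\in L_{ip}.\tag{2}$$
In particular, $P^\alpha\in\mathcal P$.

For an extended real function $f$ on a completely metrizable space, put
$$\sup\nolimits^*f=\inf\{c\in\mathbb R:\{f>c\}\text{ is meager}\}.$$

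**Definition.** For Borel $X:\Omega\to[-\infty,\infty]$ and $t\in[0,\infty]$, set
$$\mathcal E_t[X](\omega)=\sup\nolimits^*_{\alpha\in\mathcal A}\ \mathbf E[X(\omega\otimes_tB^\alpha)].$$
Undefined integrals are given the value $-\infty$. Write $\mathcal E=\mathcal E_0$ and $\mathcal E_\tau[X](\omega)=\mathcal E_{\tau(\omega)}[X](\omega)$.

**Theorem A.** *For every Borel $X$, the value $\mathcal E_t[X](\omega)$ is a Borel function of $(t,\omega_{\cdot\wedge t})$. Let $\sigma,\tau$ be arbitrary optional times.*

**(a) Domain.** *For $1\le p<\infty$, $\mathcal E_\tau$ is a well-defined map $\mathbb L^p\to\mathbb L^p$, and*
$$\|\mathcal E_\tau[X]-\mathcal E_\tau[X']\|_p\le\|X-X'\|_p.$$
*Its values are $\mathcal F_{\tau+}$-measurable, and $\mathcal F_\tau$-measurable if $\tau$ is a stopping time.*

**(b) Conditional sublinearity.** *On $\mathbb L^1$, $\mathcal E_\tau$ is monotone, sublinear and continuous from below. If $\tau$ is a stopping time and $\eta,\zeta\in\mathbb L^1$ are $\mathcal F_\tau$-measurable with $\zeta$ bounded, then*
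$$\mathcal E_\tau[\eta+\zeta X]=\eta+\zeta^+\mathcal E_\tau[X]+\zeta^-\mathcal E_\tau[-X].$$

**(c) Extension.** *We have $\mathcal E_t=\hat{\mathbb E}_t$ on $L^1_G$, and on those elements of $\mathbb L^1$ that are increasing limits of sequences in $L^1_G$. On $\mathcal H$ we have $\mathcal E_t\le\hat{\mathbb E}_t$.*

**(d) Optional stopping.** *The identity*
$$\mathcal E_\sigma\big[\mathcal E_\tau[X]\big]=\mathcal E_{\sigma\wedge\tau}[X]$$
*holds at every $\omega$ if $X$ is bounded below. For general $X$ it holds wherever $\mathcal E_\sigma[|X|]<\infty$. In particular, it holds q.s. for every $X\in\mathbb L^1$.*

**(e) Strong Markov property.** *Suppose $\tau$ is finite, $\eta$ is $\mathcal F_{\tau+}$-measurable with values in a Polish space, and $\varphi$ is bounded and Borel. Then*
$$\mathcal E[\varphi(\eta,B_{\tau+\cdot}-B_\tau)]=\mathcal E\big[\,\mathcal E[\varphi(x,B)]|_{x=\eta}\big].$$

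The new feature is that one linear space, containing every integrable Borel variable, is invariant under conditioning at all times, with the usual polar sets.

Taking $\tau=0$, $\eta=1_A$ and $\varphi(x,\omega)=|x-1_A(\omega)|$ in (e) gives a Blumenthal law: $\mathcal E[1_A]\,\mathcal E[1_{A^c}]=0$ for $A\in\mathcal F_{0+}$. This fails for $\sup_PE_P$ whenever $\Sigma$ has more than one point, since distinct constant volatilities are singular on $\mathcal F_{0+}$.

The next theorem shows that Theorem A contains the optional stopping theorem of [HP]. It also removes the hypotheses of nondegeneracy, $p>1$ and bounded times from that theorem. For related optional sampling identities, see [NvH, HJL].

**Theorem B.** *Let $\xi\in L^1_G$. Then $M_t=\mathcal E_t[\xi]$ is a version of $\hat{\mathbb E}_t[\xi]$ whose paths are q.s. continuous on $[0,\infty]$. For every $*$-stopping time $\tau$, we have $M_\tau\in\mathcal H_0$ and, for every $t$,*
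$$\hat{\mathbb E}_t[M_\tau]=\mathcal E_t[M_\tau]=M_{t\wedge\tau}\quad\text{q.s.}$$
*Hence $\hat{\mathbb E}_\sigma[M_\tau]=M_{\sigma\wedge\tau}$, where the left side is the continuous version evaluated at $\sigma$.*

Following [HP, §4], a *dominated nonlinear expectation* is a family of maps $\tilde{\mathbb E}_t:L_{ip}\to L_{ip}(\Omega_t)$ satisfying, pointwise,
$$\tilde{\mathbb E}_t[0]=0,\qquad\tilde{\mathbb E}_s\tilde{\mathbb E}_t=\tilde{\mathbb E}_{s\wedge t},\qquad\tilde{\mathbb E}_t[Y]-\tilde{\mathbb E}_t[Y']\le\hat{\mathbb E}_t[Y-Y'].\tag{3}$$
No convexity is assumed. Hu and Peng extend such operators to $\mathcal H^\downarrow$ and to $-\mathcal H^\downarrow$, at deterministic times. They show by an example that their next monotone extension step fails.

Call a Borel set $A$ *$\mathcal E$-null* if $\mathcal E[1_A]=0$. Let $L^1(\mathcal E)$ be the space of Borel $X$ with $\mathcal E[|X|]<\infty$, modulo $\mathcal E$-null sets. Every element of $\mathbb L^1$ defines an element of $L^1(\mathcal E)$, and $L^1_G$ embeds isometrically.

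**Theorem C.** *Let $\tilde{\mathbb E}$ be a dominated nonlinear expectation. There are maps $\tilde{\mathcal E}_\tau:L^1(\mathcal E)\to L^1(\mathcal E)$, indexed by all stopping times and with $\mathcal F_\tau$-measurable values, such that:*

1. *$\tilde{\mathcal E}_\tau[Y]=\tilde{\mathbb E}_t[Y]|_{t=\tau}$ for $Y\in L_{ip}$;*
2. *$\tilde{\mathcal E}_\tau[X]-\tilde{\mathcal E}_\tau[X']\le\mathcal E_\tau[X-X']$;*
3. *$\tilde{\mathcal E}_\sigma\tilde{\mathcal E}_\tau=\tilde{\mathcal E}_\sigma$ whenever $\sigma\le\tau$.*

*In particular, $\tilde{\mathcal E}_\tau$ is monotone and commutes with adding $\mathcal F_\tau$-measurable variables.*

These results have two limitations. The operator $\mathcal E_t$ does not agree with the Hu–Peng operator on all of $\mathcal H^\downarrow$. And Theorem C holds modulo $\mathcal E$-null sets, a larger class than the polar sets. Neither limitation can be removed.

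To state this, call $F_n$ a *Borel conditioning at time $n$* if it maps bounded Borel functions to bounded $\mathcal F_n$-measurable functions and, for all $A\in\mathcal F_n$,
$$X\le X'\text{ q.s. on }A\quad\Longrightarrow\quad F_nX\le F_nX'\text{ q.s. on }A.\tag{4}$$
Property (4) holds for any q.s. monotone map that commutes with adding bounded $\mathcal F_n$-measurable variables.

**Theorem D.** *Suppose $\Sigma$ has more than one point.*

*(i) No Borel conditioning at time $1$ agrees with $\hat{\mathbb E}_1$ on the bounded elements of $\mathcal H^\downarrow$.*

*(ii) There is a dominated nonlinear expectation $\tilde{\mathbb E}$ for which no sequence $(F_n)_{n\ge1}$ of Borel conditionings satisfies both $F_nF_{n+1}=F_n$ q.s. and $F_n=\tilde{\mathbb E}_n$ on the bounded elements of $L^1_G$.*

## 3. Category and integration

"Generic" means outside a meager set. We use the following facts from [K].

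- Borel sets have the Baire property.
- A Borel map between Polish spaces has a continuous restriction to some comeager set [K, 8.38].
- (Kuratowski–Ulam.) A Borel subset of a product of two Polish spaces is meager if and only if its generic section is meager [K, 8.41].

From the definition, $f\le\sup^*f$ generically. The operation $\sup^*$ is monotone and sublinear, and it commutes with countable suprema. By Baire's theorem it equals $\sup$ on continuous functions.

Let $(S,\mathcal S)$ be a measurable space. Let $Z$ be a nonempty Polish space with a countable base $(U_k)$ of nonempty open sets. Call $O\subset S\times Z$ *fibre-open* if $O=\bigcup_kE_k\times U_k$ with $E_k\in\mathcal S$. Call a set *thin* if it is disjoint from $\bigcap_nO_n$ for some fibre-open sets $O_n$ whose sections are all dense. Thin sets form a $\sigma$-ideal and have meager sections.

The first lemma is a form of the Montgomery–Novikov theorem [K, 16.1].

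**Lemma 1.** *Every $A\in\mathcal S\otimes\mathcal B(Z)$ differs from a fibre-open set by a thin set. If all sections of $A$ are meager, then $A$ is thin. If $g:S\times Z\to[-\infty,\infty]$ is measurable, then so is $g^*(s)=\sup^*_zg(s,z)$.*

*Proof.* The sets with the first property include the rectangles $E\times U_k$ and are closed under countable unions. If $O=\bigcup_kE_k\times U_k$, put
$$O'=\bigcup_k\Big(\bigcap_{j:\,U_j\cap U_k\ne\emptyset}E_j^c\Big)\times U_k.$$
Each section $O'_s$ is the exterior of $O_s$. So $O\cup O'$ has dense sections, and $O^c\triangle O'$ is thin. The class is therefore a $\sigma$-field, which proves the first assertion.

If $A\triangle O$ is thin, then $A_s$ is nonmeager exactly when $O_s\neq\emptyset$, that is, when $s\in\bigcup_kE_k$. This proves the second assertion. Applied to $A=\{g>c\}$, it shows that $\{g^*>c\}\in\mathcal S$. ∎

Let $\mu$ be a finite measure on $\mathcal S$. The space $L^0(\mu;Z)$, with convergence in measure, is completely metrizable. The first step of the next proof is a fibrewise version of a fact used in the theory of $L^0$ groups [KL].

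**Lemma 2.** *Suppose $g$ is measurable and $h(s)=\sup^*_z|g(s,z)|$ is $\mu$-integrable. Then $g(\cdot,\nu(\cdot))$ is integrable for generic $\nu\in L^0(\mu;Z)$, and*
$$\sup\nolimits^*_{\nu}\int g(s,\nu(s))\,\mu(ds)=\int g^*\,d\mu.$$

*Proof.* We may assume that $h$ is finite everywhere. For fibre-open $O$ and a finite measure $\lambda\ll\mu$, put
$$m_{O,\lambda}(\nu)=\lambda\{s:(s,\nu(s))\notin O\}.$$
This function is upper semicontinuous, by Fatou's lemma along a.e. convergent subsequences.

Suppose $O$ has dense sections. Given $\nu$ and $\varepsilon>0$, let $\nu'(s)$ be the first point of a fixed dense sequence in $Z$ that lies in $O_s$ and within $\varepsilon$ of $\nu(s)$. Then $m_{O,\mu}(\nu')=0$. Thus $\{m_{O,\mu}=0\}$ is a dense $G_\delta$. It follows that, for any thin set, the graph of a generic $\nu$ avoids it $\mu$-a.e.

The sets $\{|g|>h\}$ and $\{g>g^*\}$ are thin by Lemma 1. This gives the integrability and the inequality "$\le$".

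For the converse, let $O$ be a fibre-open set differing from $\{g>g^*-\varepsilon\}$ by a thin set. Its sections are nonempty, so it contains the graph of a measurable map. Hence $\{m_{O,h\mu}<\varepsilon\}$ is a nonempty open set. For generic $\nu$ in this set,
$$g(s,\nu(s))\ge g^*(s)-\varepsilon-2h(s)1_{O^c}(s,\nu(s))\quad\mu\text{-a.e.}$$
So the integral is at least $\int g^*d\mu-\varepsilon\mu(S)-2\varepsilon$ on a nonmeager set. Let $\varepsilon\downarrow0$. ∎

## 4. Splitting controls at a random time

Let $\rho$ be a $(\mathcal G_t)$-stopping time. Restricting controls to $[0,\rho]$ and to $(\rho,\infty)$ identifies $\mathcal A$ with a product of Polish spaces $\mathcal A_{\le\rho}\times\mathcal A_{>\rho}$. Let $\mu_\rho$ be the measure $\mathbb W(\,\cdot\cap\{\rho<\infty\})$ on $\mathcal G_\rho$. On $\{\rho<\infty\}$ put
$$I^\beta=\int_\rho^{\rho+\cdot}\beta\,dW.$$

**Lemma 3.** *There is a homeomorphism $R:\mathcal A_{>\rho}\to L^0(\mu_\rho;\mathcal A)$ such that, on $\{\rho<\infty\}$, the conditional law of $I^\beta$ given $\mathcal G_\rho$ is $P^{R\beta}$.*

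*Proof.* Represent $\beta$ by a $\Gamma$-valued Borel function $b(t,w)=b(t,w_{\cdot\wedge t})$. Let $R\beta(w)\in\mathcal A$ be the class of
$$(u,w')\mapsto b\big(\rho(w)+u,\ w\otimes_{\rho(w)}w'\big).$$
Its distance to any fixed control is $\mathcal G_\rho$-measurable by Fubini's theorem, so $R\beta$ is measurable.

On $\{\rho<\infty\}$, the process $W^\rho=W_{\rho+\cdot}-W_\rho$ is a Brownian motion independent of $\mathcal G_\rho$. Therefore
$$\int e^{-\rho}\,\delta(R\beta,R\beta')^2\,d\mu_\rho=\mathbf E\int_\rho^\infty e^{-t}|\beta_t-\beta'_t|^2\,dt.$$
Since $\delta$ is bounded, the left side is the square of a complete metric for convergence in $\mu_\rho$-measure. So $R$ is a well-defined isometry with closed range.

Let $\nu$ take finitely many values $\gamma^i$, on sets $H_i\in\mathcal G_\rho$. Define $\beta_t=\gamma^i(t-\rho,W^\rho)$ on $H_i$ for $t>\rho$. Then $R\beta=\nu$, and $I^\beta=B^{\gamma^i}(W^\rho)$ on $H_i$. Such $\nu$ are dense, so $R$ is onto.

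For these $\beta$, for bounded $\mathcal G_\rho$-measurable $\chi$, and for $f\in C_b(\Omega)$,
$$\mathbf E[\chi f(I^\beta);\rho<\infty]=\int\chi\,E_{P^{R\beta}}[f]\,d\mu_\rho.$$
Both sides are continuous in $\beta$, so the identity holds for all $\beta$. ∎

We also need the following observation. If $\zeta$ is a Borel map from $\Omega$ to a Polish space $Z$, then
$$\alpha\mapsto\zeta(B^\alpha)\in L^0(\mathbb W;Z)\quad\text{is Borel.}\tag{5}$$
Indeed, for fixed $\psi\in L^0(\mathbb W;Z)$ the law of $(B^\alpha,\psi)$ is continuous in $\alpha$. Hence $\mathbf E[\operatorname{dist}(\zeta(B^\alpha),\psi)\wedge1]$ is Borel in $\alpha$. Since $L^0(\mathbb W;Z)$ is separable, (5) follows.

For an optional time $\tau$, the time $\rho=\tau(B^\alpha)$ is a $(\mathcal G_t)$-stopping time. Define
$$\Phi_\tau(\alpha,\beta)=\alpha1_{[0,\rho]}+\beta1_{(\rho,\infty)}.$$
This map is continuous in $\beta$, but generally not in $\alpha$. Put
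$$\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)\ \text{ on }\{\tau<n\},\qquad\tau_n=\infty\ \text{ otherwise}.\tag{6}$$
These are stopping times with finitely many values. They satisfy $\tau_n\downarrow\tau$ and $\mathcal F_{\tau+}\subset\mathcal F_{\tau_n}$.

The key step is a Kuratowski–Ulam theorem for this splitting, in which the splitting time itself depends on the control.

**Lemma 4.** *Let $\tau$ be an optional time.*

*(i) If $C\subset\mathcal A$ is comeager, then for generic $\alpha$ the set $\{\beta:\Phi_\tau(\alpha,\beta)\in C\}$ is comeager.*

*(ii) For every Borel $f:\mathcal A\to[-\infty,\infty]$,*
$$\sup\nolimits^*_\alpha f(\alpha)=\sup\nolimits^*_\alpha\ \sup\nolimits^*_\beta f(\Phi_\tau(\alpha,\beta)).$$

*Proof.* (i) It suffices to treat a dense open set $C$.

First let $\tau$ be a stopping time with values in $\{t_1,\dots,t_m,\infty\}$. Let $\Psi_i:\mathcal A^2\to\mathcal A^2$ exchange $\alpha$ and $\beta$ on
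$$(t_i,\infty)\times\{\tau(B^\alpha)=t_i\}.$$
The event $\{\tau(B^\alpha)=t_i\}$ belongs to $\mathcal G_{t_i}$ and depends only on the restriction of $\alpha$ to $[0,t_i]$. By (5), $\Psi_i$ is Borel.

In the decomposition $\mathcal A^2=\mathcal A_{\le t_i}^2\times\mathcal A_{>t_i}^2$, the map $\Psi_i$ fixes the first coordinate and is a homeomorphism on each fibre. By Kuratowski–Ulam, the preimage under $\Psi_i$ of a comeager Borel set is comeager.

The map $\Psi_i$ changes $B^\alpha$ only after time $t_i$, and only on $\{\tau(B^\alpha)=t_i\}$. So it leaves $\tau(B^\alpha)$ unchanged. Consequently $\Phi_\tau$ is the first component of $\Psi_m\circ\dots\circ\Psi_1$. Thus $\Phi_\tau^{-1}(C)$ is comeager, and Kuratowski–Ulam gives (i) in this case.

Now let $\tau$ be any optional time. For generic $\alpha$, all the sets
$$C_n=\{\beta:\Phi_{\tau_n}(\alpha,\beta)\in C\}$$
are dense. Fix such an $\alpha$, and put $\rho=\tau(B^\alpha)$ and $\rho_n=\tau_n(B^\alpha)$.

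Given $\beta\in\mathcal A$, choose $\beta_n\in C_n$ with $\beta_n\to\beta$. Let $\beta_n'$ equal $\alpha$ on $(\rho,\rho_n]$ and $\beta_n$ elsewhere. Then
$$\delta(\beta'_n,\beta_n)^2\le(\operatorname{diam}\Gamma)^2\,\mathbf E[e^{-\rho}-e^{-\rho_n}]\to0,$$
and
$$\Phi_\tau(\alpha,\beta'_n)=\Phi_{\tau_n}(\alpha,\beta_n)\in C.$$
So the open set $\{\beta:\Phi_\tau(\alpha,\beta)\in C\}$ is dense.

(ii) Applying (i) to $\{f\le\sup^*f\}$ gives "$\ge$".

For the converse, let $c<\sup^*f$. The set $\{f>c\}$ is comeager in some nonempty open set $U$. Apply (i) to $C=\{f>c\}\cup U^c$. For $\alpha\in U$, the open set $\{\beta:\Phi_\tau(\alpha,\beta)\in U\}$ contains $\alpha$, so it is nonempty. For generic $\alpha\in U$, a generic $\beta$ in this open set therefore satisfies $f(\Phi_\tau(\alpha,\beta))>c$. Hence the right side of (ii) is at least $c$. ∎

## 5. Proof of Theorem A

**Measurability and pointwise properties.** Put
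$$g_X(t,\omega,\alpha)=\mathbf E[X(\omega\otimes_tB^\alpha)],\qquad J_X(\alpha)=\mathbf E[X(B^\alpha)].$$
The law of $\omega\otimes_tB^\alpha$ is continuous on $[0,\infty]\times\Omega\times\mathcal A$, so $g_X$ is Borel. By Lemma 1, $\mathcal E_t[X](\omega)$ is a Borel function of $(t,\omega_{\cdot\wedge t})$. This gives all the measurability assertions.

Fix $(t,\omega)$. The functional $X\mapsto\mathcal E_t[X](\omega)$ is monotone and preserves constants. It is sublinear on the class where $\mathcal E_t[|X|](\omega)<\infty$. It is continuous along increasing sequences whose first term is bounded below or lies in that class. This last property follows from monotone convergence, because $\sup^*$ commutes with countable suprema.

For $Y\in L_{ip}$ the function $g_Y$ is continuous, so (2) gives
$$\mathcal E_t[Y]=\hat{\mathbb E}_t[Y]\quad\text{everywhere.}\tag{7}$$
By the Lipschitz property of $Y$, this process is bounded and jointly continuous on $[0,\infty]\times\Omega$. By (1), it is a supermartingale under each $P\in\mathcal P$.

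**Proof of (d).** We first prove
$$\mathcal E[\mathcal E_\tau[X]]=\mathcal E[X].\tag{8}$$
Let $X$ be bounded. Fix $\alpha$ and put $\rho=\tau(B^\alpha)$. Since $B^{\Phi_\tau(\alpha,\beta)}=B^\alpha\otimes_\rho I^\beta$, Lemma 3 gives
$$J_X(\Phi_\tau(\alpha,\beta))=\mathbf E[X(B^\alpha);\rho=\infty]+\int g_X(\rho,B^\alpha_{\cdot\wedge\rho},R\beta)\,d\mu_\rho.\tag{9}$$
This depends only on the component of $\beta$ in $\mathcal A_{>\rho}$, and $R$ is a homeomorphism. So taking $\sup^*$ over $\beta\in\mathcal A$ is the same as taking $\sup^*$ over $R\beta\in L^0(\mu_\rho;\mathcal A)$. Lemma 2 yields
$$\sup\nolimits^*_\beta J_X(\Phi_\tau(\alpha,\beta))=\mathbf E\big[\mathcal E_\tau[X](B^\alpha)\big].\tag{10}$$
Take $\sup^*_\alpha$ and apply Lemma 4(ii). This proves (8) for bounded $X$. Continuity from below extends it to $X$ bounded below.

Now suppose $\mathcal E[|X|]<\infty$. By (8) for $|X|$, the variable $\mathcal E_\tau[|X|](B^\alpha)$ is integrable for generic $\alpha$. Fix such an $\alpha$. Formula (9) holds for $|X|$, and by Lemma 2 it is finite for generic $\beta$. For those $\beta$, (9) also holds for $X$. Since $|g_X|\le g_{|X|}$, Lemma 2 again gives (10), and (8) follows as before.

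Finally, fix $\omega$ and put $t=\sigma(\omega)$. The case $t=\infty$ is trivial. Otherwise, recall that $\tau\wedge t$ is $\mathcal F_t$-measurable.

- If $\tau(\omega)<t$, then $(\mathcal E_\tau[X])^{t,\omega}$ is the constant $\mathcal E_\tau[X](\omega)$, and (d) holds at $\omega$.
- If $\tau(\omega)\ge t$, then $\theta=\tau^{t,\omega}-t$ is an optional time. Associativity of concatenation gives $(\mathcal E_\tau[X])^{t,\omega}=\mathcal E_\theta[X^{t,\omega}]$. Apply (8) to $X^{t,\omega}$ and $\theta$.

The q.s. assertion in (d) follows from (11) below.

**Proof of (a).** Let $P\in\mathcal P$. For $\nu\in L^0(P;\mathcal A)$, define a probability $Q_\nu$ by
$$E_{Q_\nu}[X]=E_P[g_X(\tau,B,\nu)].$$
For $Y\in L_{ip}$, formula (2) and classical optional sampling give
$$E_{Q_\nu}[Y]\le E_P\big[\hat{\mathbb E}_t[Y]|_{t=\tau}\big]\le\hat{\mathbb E}[Y].$$
Thus $Q_\nu\in\mathcal P$. For bounded $X\ge0$, Lemma 2 gives $E_P[\mathcal E_\tau[X]]=\sup^*_\nu E_{Q_\nu}[X]$. By monotone convergence,
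$$E_P[\mathcal E_\tau[X]]\le\|X\|_1\qquad\text{for all Borel }X\ge0.\tag{11}$$

In particular, $\mathcal E_\tau[|X|]<\infty$ q.s. for $X\in\mathbb L^1$. For $X,X'\in\mathbb L^p$, sublinearity and Jensen's inequality give
$$|\mathcal E_\tau[X]-\mathcal E_\tau[X']|^p\le\mathcal E_\tau[|X-X'|^p]\quad\text{q.s.}$$
Together with (11), this proves the contraction estimate. It also proves independence of the chosen representative.

**Proof of (b).** The pointwise properties pass to $\mathbb L^1$ by (a). If $\tau$ is a stopping time, then $\eta^{\tau(\omega),\omega}$ and $\zeta^{\tau(\omega),\omega}$ are constant by Galmarino's test. This gives the displayed formula.

**Proof of (c).** Equality on $L^1_G$ follows from (7) and (a). It passes to increasing limits by (b). Monotonicity gives $\mathcal E_t\le\hat{\mathbb E}_t$ on $\mathcal H^\downarrow$. This inequality passes to increasing limits by (b), and then to $\mathcal H$ by (a).

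**Proof of (e).** Put $\zeta=(\tau,\eta)$. By (5), there is a comeager set $C$ on which $\alpha\mapsto\zeta(B^\alpha)$ is continuous in probability. Since $\zeta$ is $\mathcal F_{\tau_n}$-measurable,
$$\zeta\big(B^{\Phi_{\tau_n}(\alpha,\beta)}\big)=\zeta(B^\alpha)\quad\text{a.s.}$$
Also $\Phi_{\tau_n}(\alpha,\beta)\to\Phi_\tau(\alpha,\beta)$. By Lemma 4(i), for generic $\alpha$ and then generic $\beta$, all these controls lie in $C$. For such $\alpha$ and $\beta$, we conclude that $\zeta(B^{\Phi_\tau(\alpha,\beta)})=\zeta(B^\alpha)$ a.s.

With $X=\varphi(\eta,B_{\tau+\cdot}-B_\tau)$, this gives
$$J_X(\Phi_\tau(\alpha,\beta))=\mathbf E[\varphi(\eta(B^\alpha),I^\beta)].$$
The variable $\eta(B^\alpha)$ is $\mathcal G_\rho$-measurable. By Lemmas 2 and 3, the $\sup^*_\beta$ of the right side is $\mathbf E[\psi(\eta(B^\alpha))]$, where $\psi(x)=\mathcal E[\varphi(x,B)]$. Lemma 4(ii) finishes the proof. ∎

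## 6. Proof of Theorem B

**Continuity.** Choose $Y_k\in L_{ip}$ with $\|\xi-Y_k\|_1\le4^{-k}$, and put
$$H=\sum_k2^k|\xi-Y_k|\in\mathbb L^1.$$
The process $\mathcal E_t[H]$ is optional, being a Borel function of $(t,B_{\cdot\wedge t})$.

Fix $P\in\mathcal P$. Every stopping time of the usual $P$-augmentation is a.s. equal to an optional time of $(\mathcal F_t)$. The optional section theorem, applied to $\{\mathcal E_t[H]>\lambda\}$, and (11) therefore give
$$\lambda\,P\Big(\sup_{t<\infty}\mathcal E_t[H]>\lambda\Big)\le\|H\|_1.$$
Also $\mathcal E_\infty[H]=H<\infty$ a.s. Hence
$$\sup_{t\le\infty}|M_t-\hat{\mathbb E}_t[Y_k]|\le2^{-k}\sup_{t\le\infty}\mathcal E_t[H]\to0\quad P\text{-a.s.}$$
So $M$ is q.s. continuous. It is a version of $\hat{\mathbb E}_t[\xi]$ by Theorem A(c).

**Stopping.** A $*$-stopping time is q.s. equal to an optional time. To see this, choose for each rational $r>0$ a set $A_r\in\mathcal F_r$ q.s. equal to $\{\tau<r\}$, and take $\inf\{r:\omega\in A_r\}$. So assume that $\tau$ is optional.

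The space $\mathcal H_0$ is closed, and all the operators involved are $\mathbb L^1$-contractions. We may therefore assume $\xi\in L_{ip}(\Omega_T)$ for an integer $T$. For $n\ge T$ and $\tau_n$ as in (6),
$$M_{\tau_n}=M_0+\sum_{0\le i<T2^n}\big(M_{(i+1)2^{-n}}-M_{i2^{-n}}\big)1_{\{\tau\ge i2^{-n}\}}.$$
As in [HP], splitting each increment into its positive and negative parts shows that $M_{\tau_n}\in\mathcal H^\downarrow-\mathcal H^\downarrow$.

The process $M$ is bounded and jointly continuous, and $\mathcal P$ is tight. So $\|M_{\tau_n}-M_\tau\|_1\to0$, and $M_\tau\in\mathcal H_0$.

Finally, $M_{\cdot\wedge\tau}$ is a bounded supermartingale under every $Q\in\mathcal P$. Theorem A(d), Theorem A(c) and (1) give, in turn,
$$M_{t\wedge\tau}=\mathcal E_t[M_\tau]\le\hat{\mathbb E}_t[M_\tau]\le M_{t\wedge\tau}\quad\text{q.s.}\qquad∎$$

## 7. Proof of Theorem C

We use Perron's method, with the $\tilde{\mathbb E}$-martingales as test processes. This is in the spirit of the stochastic Perron method of Bayraktar and Sîrbu [BS].

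### Test processes

For $Y\in L_{ip}$, put $N^Y_t=\tilde{\mathbb E}_t[Y]$ and $N^Y_\infty=Y$. By (3), this process is bounded and equals $Y$ for large $t$.

Let $u<t<\infty$. Apply (3) to $N^Y_t$ and the constant $N^Y_t(\omega)$, and use (2). This gives
$$|N^Y_u(\omega)-N^Y_t(\omega)|\le C_{Y,t}\Big(\sqrt{t-u}+\max_{r\in[u,t]}|\omega_r-\omega_u|\Big).\tag{12}$$
Thus $N^Y$ is adapted and left-continuous. At each fixed $t$, the left continuity is uniform on compact subsets of $\Omega$. We do not assume right continuity.

**Lemma 5.** *Let $S=N^Y-N^{Y'}$ with $Y,Y'\in L_{ip}$. For stopping times $\sigma\le\tau$, we have $S_\sigma\le\mathcal E_\sigma[S_\tau]$ everywhere.*

*Proof.* For deterministic times this follows from (3) and (7). Choose $T$ such that $S$ is constant in time after $T$. By Galmarino's test, it suffices to show $S_s\le\mathcal E_s[S_\tau]$ for deterministic $s<T$ and stopping times $\tau$ with values in $[s,T]$.

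*Step 1.* Let $D\subset[s,T]$ be closed, contain $s$ and $T$, and contain no infinite strictly increasing sequence. We claim that for every $t\in D$,
$$S_t\le\mathcal E_t[S_\theta]\quad\text{for all stopping times }\theta\text{ with values in }D\cap[t,T].\tag{13}$$

Suppose not. Every nonempty subset of $D$ has a maximum, so there is a largest $t$ at which (13) fails, say for $\theta$ at the path $\omega$. Then $\theta(\omega)>t$, and hence $\theta>t$ on all continuations $\omega\otimes_t\omega'$.

For $u\in D$ with $u>t$, applying (13) at time $u$ to $\theta\vee u$ gives $\mathcal E_u[S_\theta]\ge S_{\theta\wedge u}$. By Theorem A(d),
$$\mathcal E_t[S_\theta]\ge\mathcal E_t[S_{\theta\wedge u}].\tag{14}$$
If $D$ has a least element $u>t$, the right side at $\omega$ equals $\mathcal E_t[S_u](\omega)\ge S_t(\omega)$. This is a contradiction.

Otherwise, choose $u_n\in D$ strictly decreasing to $t$, and put
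$$h_n(\alpha)=\mathbf E[S_{u_n}(\omega\otimes_tB^\alpha)].$$
The function $h_n$ is continuous and satisfies $\sup h_n\ge S_t(\omega)$. It depends only on the restriction of $\alpha$ to $[0,u_n-t]$. Changing a control on that interval moves it by a distance tending to $0$ as $n\to\infty$. So each open set
$$\bigcup_{n\ge m}\{h_n>S_t(\omega)-1/m\}$$
is dense. Thus $\limsup_nh_n(\alpha)\ge S_t(\omega)$ for generic $\alpha$.

On the other hand, (14) gives, for generic $\alpha$ and all $n$,
$$\mathcal E_t[S_\theta](\omega)\ge h_n(\alpha)-2\sup|S|\cdot\mathbb W\big(\theta(\omega\otimes_tB^\alpha)<u_n\big).$$
The last probability tends to $0$. This is again a contradiction, which proves (13).

*Step 2.* Fix $\omega$ and $\varepsilon>0$. Choose a compact set $L\subset\Omega$ with $\mathbb W(\omega\otimes_sB^\alpha\notin L)\le\varepsilon$ for all $\alpha$. By (12), for each $t\in(s,T]$ there is $p(t)\in[s,t)$ such that $|S_u-S_t|\le\varepsilon$ on $L$ for all $u\in[p(t),t]$.

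Iterate $p$ starting from $T$, taking infima at limit ordinals. The sequence is strictly decreasing, so it reaches $s$ at a countable ordinal. Its range $D$ is as in Step 1.

The stopping time $\theta=\min\{t\in D:t\ge\tau\}$ satisfies $|S_\theta-S_\tau|\le\varepsilon$ on $L$. By (13),
$$S_s(\omega)\le\mathcal E_s[S_\tau](\omega)+\varepsilon+2\varepsilon\sup|S|.$$
Let $\varepsilon\downarrow0$. ∎

### Essential infima

The $\mathcal E$-null sets form a $\sigma$-ideal. For the rest of this section, relations between random variables are understood modulo this ideal. By (8), $\mathcal E_\tau$ acts on $L^1(\mathcal E)$, and properties (b) and (d) of Theorem A hold there.

**Lemma 6.** *Every nonempty family of Borel functions has a greatest lower bound modulo $\mathcal E$-null sets. It is the infimum of a countable subfamily.*

*Proof.* Let $(U_k)$ be a countable base of nonempty open sets in $\mathcal A$. If $A$ is not null, there are $n$ and $k$ such that $P^\alpha(A)>1/n$ for generic $\alpha\in U_k$. At most $n$ disjoint sets can share the same pair $(n,k)$. So every disjoint family of non-null sets is countable.

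For each rational $r$, there is therefore a countable subfamily whose sets $\{X<r\}$ cover, up to a null set, the set $\{X<r\}$ of each member of the family. Otherwise transfinite recursion would produce uncountably many disjoint non-null sets. Take the infimum over the union of these subfamilies. ∎

### Supersolutions

A *system* is a family $(S_\tau)$ indexed by all stopping times, where $S_\tau\in L^1(\mathcal E)$ is $\mathcal F_\tau$-measurable and $S_\sigma=S_\tau$ on $\{\sigma=\tau\}$. It is a *submartingale* if $S_\sigma\le\mathcal E_\sigma[S_\tau]$ whenever $\sigma\le\tau$. A system $K$ is a *supersolution* if $N^Y-K$ is a submartingale for every $Y\in L_{ip}$.

**(S1)** Every $N^{Y'}$ is a supersolution, by Lemma 5. In particular, $0$ is one.

**(S2)** If $K$ is a supersolution and $X\in L^1(\mathcal E)$, then $K+\mathcal E_\cdot[X]$ is a supersolution. Indeed, sublinearity and Theorem A(d) give
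$$\mathcal E_\sigma\big[N^Y_\tau-K_\tau-\mathcal E_\tau[X]\big]\ge\mathcal E_\sigma[N^Y_\tau-K_\tau]-\mathcal E_\sigma[X].$$

**(S3)** If $K,K'$ are supersolutions and $K_\theta=K'_\theta$ for a stopping time $\theta$, then
$$K''_\tau=K_\tau1_{\{\tau<\theta\}}+K'_\tau1_{\{\tau\ge\theta\}}$$
is a supersolution.

To prove (S3), put $S=N^Y-K''$. Let $\sigma\le\tau$, and put $\rho=(\theta\vee\sigma)\wedge\tau$.

On $\{\rho<\theta\}$ we have $\rho=\tau$. On its complement, $S$ agrees with $N^Y-K'$ at both $\rho$ and $\tau$. Both events are in $\mathcal F_\rho$, so $S_\rho\le\mathcal E_\rho[S_\tau]$.

On $\{\sigma\ge\theta\}$ we have $\rho=\sigma$. On its complement $\rho\le\theta$, so $S$ agrees with $N^Y-K$ at both $\sigma$ and $\rho$. Both events are in $\mathcal F_\sigma$, so $S_\sigma\le\mathcal E_\sigma[S_\rho]$. The tower property now gives (S3).

### The extension

For $X\in L^1(\mathcal E)$, define
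$$\tilde{\mathcal E}_\tau[X]=K^X_\tau:=\operatorname{ess\,inf}\{K_\tau:\ K\text{ a supersolution},\ K_\infty\ge X\}.$$
By (S1) and (S2), $\mathcal E_\cdot[X]$ is a competitor. Testing any competitor with $Y=0$ gives a lower bound. Thus
$$-\mathcal E_\tau[-X]\le K^X_\tau\le\mathcal E_\tau[X].\tag{15}$$
By Lemma 6, $K^X$ is a system, and $K^X_\infty=X$.

The system $K^X$ is itself a supersolution. For each competitor $K$ and $\sigma\le\tau$,
$$K_\sigma\ge N^Y_\sigma-\mathcal E_\sigma[N^Y_\tau-K_\tau]\ge N^Y_\sigma-\mathcal E_\sigma[N^Y_\tau-K^X_\tau],$$
and we take the essential infimum over $K$.

*Property 1.* By (S1), $N^Y$ is a competitor for $Y$. Any competitor $K$ satisfies
$$N^Y_\tau-K_\tau\le\mathcal E_\tau[Y-K_\infty]\le0.$$
So $K^Y=N^Y$.

*Property 2.* By (S2), $K^{X'}+\mathcal E_\cdot[X-X']$ is a competitor for $X$.

*Property 3.* Let $\sigma\le\tau$ and $V=K^X_\tau$. By (15), $K^V_\tau=V=K^X_\tau$. By (S3), following $K^V$ before $\tau$ and $K^X$ from $\tau$ on gives a competitor for $X$. Hence $K^X_\sigma\le K^V_\sigma$. Pasting in the other order gives a competitor for $V$, and the reverse inequality. ∎

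## 8. Proof of Theorem D

Choose $v\in\mathbb R^d$ such that $v^\top av$ is not constant on $\Sigma$. Let $m_0<m_1$ be its minimum and maximum, attained at $a_0$ and $a_1$. For $n\ge0$, choose a $[0,1]$-valued $\mathcal F_{n+1}$-measurable version of
$$q_n=\frac{\langle v\cdot B\rangle_{n+1}-\langle v\cdot B\rangle_n-m_0}{m_1-m_0}.$$
Increments of the quadratic variation lie in $L^1_G$, are independent of the past, and are maximally distributed [P]. Thus
$$\hat{\mathbb E}_n[\varphi(q_n)]=\max_{[0,1]}\varphi\qquad\text{for continuous }\varphi.\tag{16}$$

For $x\in[0,1]$, let $P_x\in\mathcal P$ be the law of Brownian motion with covariance $(1-x)a_0+xa_1$. Then $P_x(q_0=x)=1$. The map $x\mapsto E_{P_x}[V]$ is Borel for every bounded Borel $V$.

**(i)** We adapt the example of [NvH, §5]. Suppose $F_1$ exists. Taking decreasing limits in (16) gives $F_1[1_{\{q_1=y\}}]=1$ for every $y\in[0,1]$. Also $F_1[0]=0$ and $F_1[1]=1$.

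Let $A\subset[0,1]^2$ be a Borel set whose first projection is not Borel, and put $X=1_A(q_0,q_1)$. Apply (4) on $\{q_0=x\}$. On this event, $F_1X$ is q.s. equal to $1$ if the section $A_x$ is nonempty, and to $0$ otherwise. So the Borel function $x\mapsto E_{P_x}[F_1X]$ is the indicator of the projection of $A$, a contradiction.

**(ii)** Define $\tilde{\mathbb E}$ on $L_{ip}$ by finite backward recursion. For $t\in[n,n+1)$, put
$$\tilde{\mathbb E}_t[Y]=\begin{cases}\hat{\mathbb E}_t[\tilde{\mathbb E}_{n+1}[Y]],&n\text{ odd},\\-\hat{\mathbb E}_t[-\tilde{\mathbb E}_{n+1}[Y]],&n\text{ even}.\end{cases}$$
This family satisfies (3). Suppose $(F_n)$ exists. We use the classical diagonal argument for Borel codes.

Partition $[0,1]$ into Borel sets $I_k$, $k\in\mathbb N$, each with nonempty interior. Let $k_n$ be the index with $q_n\in I_{k_n}$. For $L\subset\mathbb N$, comparison with continuous bump functions of $q_n$, using (4) and (16), gives
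$$F_n[1_L(k_n)]=\begin{cases}1_{\{L\ne\emptyset\}},&n\text{ odd},\\1_{\{L=\mathbb N\}},&n\text{ even}.\end{cases}\tag{17}$$

*Codes.* Let $\mathcal O$ be the countable algebra generated by the subintervals of $[0,1]$ with rational endpoints. A *labelling* is a map $\ell:\mathbb N^{<\mathbb N}\to\mathcal O\cup\{*\}$. Let $T_\ell$ be the tree of finite sequences whose proper initial segments all have label $*$. Call $\ell$ a *code* if $T_\ell$ has no infinite branch.

For a code $\ell$ and $s\in T_\ell$, define $C_\ell(s)\subset[0,1]$ by well-founded recursion:
$$C_\ell(s)=\begin{cases}\ell(s),&\ell(s)\ne*,\\\bigcup_kC_\ell(sk),&\ell(s)=*,\ |s|\text{ even},\\\bigcap_kC_\ell(sk),&\ell(s)=*,\ |s|\text{ odd}.\end{cases}$$

The sets $C_\ell(\emptyset)$ include $\mathcal O$. They are closed under countable unions: label the first two levels $*$, and attach the $j$th code at every node $(j,k)$. Attaching it instead at every node $(k,j)$ gives countable intersections. By the monotone class theorem, every Borel subset of $[0,1]$ has a code.

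*The payoff.* Fix a Borel surjection $x\mapsto\ell_x$ from $[0,1]$ onto the Polish space of labellings. Define a Borel function $X:\Omega\to\{0,1\}$ as follows. With $x=q_0$, put $X=1$ exactly when some initial segment $s$ of $(k_1,k_2,\dots)$ satisfies
$$s\in T_{\ell_x},\qquad\ell_x(s)\ne*,\qquad x\in\ell_x(s).$$

Fix $x$ such that $\ell=\ell_x$ is a code. We claim that for every $s\in T_\ell$ of length $n-1$,
$$F_nX=1_{C_\ell(s)}(x)\quad\text{q.s. on }A_s:=\{q_0=x,\ (k_1,\dots,k_{n-1})=s\}\in\mathcal F_n.$$
The proof is by well-founded induction. If $\ell(s)\ne*$, then $X$ equals this constant on $A_s$, and (4) applies. If $\ell(s)=*$, the induction hypothesis gives
$$F_{n+1}X=1_L(k_n)\quad\text{q.s. on }A_s,\qquad L=\{k:x\in C_\ell(sk)\}.$$
The claim then follows from $F_n=F_nF_{n+1}$, (4) and (17).

*The contradiction.* The Borel function $h(x)=E_{P_x}[F_1X]$ therefore equals $1_{C_{\ell_x}(\emptyset)}(x)$ whenever $\ell_x$ is a code. Choose $x$ such that $\ell_x$ is a code of the Borel set $\{h=0\}$. Then $h(x)=1_{\{h=0\}}(x)$, which is impossible. ∎

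**Example.** The difference between the two extensions is visible on $X=1_{\{q_0=x\}}\in\mathcal H^\downarrow$. The Hu–Peng value is $\hat{\mathbb E}[X]=1$. The function $\alpha\mapsto P^\alpha(q_0=x)$ is upper semicontinuous. It vanishes on a dense set, because on $(1-\varepsilon,1]$ one can use whichever of $a_0^{1/2}$ and $a_1^{1/2}$ avoids the value $x$. Hence $\mathcal E[X]=0$. Thus $\mathcal E$ gives up continuity from above at such limits, which by Theorem D(i) is unavoidable for conditioning within the Borel functions.

## References

[Ba] D. Bartl, *Conditional nonlinear expectations*, Stochastic Process. Appl. 130 (2020); arXiv:1612.09103.

[BK] J. Bion-Nadal and M. Kervarec, *Dynamic risk measuring under model uncertainty: taking advantage of the hidden probability measure*, arXiv:1012.5850.

[BS] E. Bayraktar and M. Sîrbu, *Stochastic Perron's method for Hamilton–Jacobi–Bellman equations*, SIAM J. Control Optim. 51 (2013).

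[DHP] L. Denis, M. Hu and S. Peng, *Function spaces and capacity related to a sublinear expectation: application to G-Brownian motion paths*, Potential Anal. 34 (2011).

[DKN] R. Denk, M. Kupper and M. Nendel, *Kolmogorov type and general extension results for nonlinear expectations*, arXiv:1511.08726.

[F] Y. Fan, *Conditional G-expectation in $\mathbb L^p$ and related Itô's calculus*, arXiv:1302.6001.

[HJL] M. Hu, X. Ji and G. Liu, *On the strong Markov property for stochastic differential equations driven by G-Brownian motion*, Stochastic Process. Appl. 131 (2021); arXiv:1708.02186.

[HP] M. Hu and S. Peng, *Extended conditional G-expectations and related stopping times*, Probab. Uncertain. Quant. Risk 6 (2021); arXiv:1309.3829.

[K] A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KL] A. Kaïchouh and F. Le Maître, *Connected Polish groups with ample generics*, Bull. Lond. Math. Soc. 47 (2015).

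[LMSY] X. Li, Y. Mi, J. Song and S. Yang, *Generalized Wishart processes under nonlinear expectation*, arXiv:2611.02728.

[NvH] M. Nutz and R. van Handel, *Constructing sublinear expectations on path space*, Stochastic Process. Appl. 123 (2013); arXiv:1205.2415.

[P] S. Peng, *Nonlinear Expectations and Stochastic Calculus under Uncertainty*, Springer, 2019.
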